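\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\fs}{\mathfrak s}
\newcommand{\rd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\QED}{\ {\bf Q.E.D.}\par\medskip}

\title{Szeg\H o kernels, a threefold symmetry and the strong asymptotics of polynomials orthogonal for varying complex weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, in two parts, of the theorem of Bertola and Mo on the strong asymptotics of the orthogonal polynomials attached to an admissible Boutroux curve.

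The first part is algebraic. We write down a twisted Szeg\H o kernel of the curve, together with the spinors that give the leading term.

The second part is analytic. We obtain the polynomials from one scalar integral equation with this kernel. At every turning point, univalent or trivalent, a threefold symmetry splits the operator into three Stieltjes transforms of norm at most $1/\sqrt2$, so the equation is solved by iteration. This yields the existence of the polynomials and an error $O(1/N)$ away from the theta divisor. No Airy functions, local parametrices or $L^2$ bounds for singular integrals are needed.
\end{abstract}

\tableofcontents

\section{Introduction and summary}

Our subject is the behaviour, for large degree, of polynomials orthogonal for a weight $\e^{-NV(x)}$ on contours in the complex plane. It helps to start from the classical situation, in which $V$ is a real polynomial of even degree and the contour is the real line. The monic polynomial $p_n$ and its Cauchy transform then form a row of the solution of a $2\times2$ Riemann--Hilbert problem (RHP) \cite{FIK}. The limit $N\to\infty$ with $n-N$ fixed was found in \cite{DKMVZ} by the steepest descent method of \cite{DZ}. Once a $G$-function is available, that method has three steps:
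\begin{itemize}
\item open lenses, and solve a model problem with theta functions;
\item near each turning point, build a local solution out of Airy functions and match it to the model;
\item solve the remaining small-norm problem, using the $L^2$ theory of Cauchy operators on contours with self-intersections.
\end{itemize}
Bertola and Mo \cite[Thm.~4.1]{BM} carried this out for complex weights, where the zeros accumulate on a forest of trivalent trees. There the second step has to be done twice, since a trivalent vertex needs its own parametrix in six sectors.

We keep the first step and replace the other two by one contraction estimate.

\subsection{Asymptotics from one integral equation}

Regard the two entries of a row as a single function $u$ on the two-sheeted spectral curve. After the lenses are opened, all jumps that the model ignores have the same form: the jump of $u$ at $q$ is a multiple of $u(q^\star)$, the value on the other sheet. We therefore look for a solution of
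\begin{equation}\label{main}
u(p)=\psi(p)+\frac1{2i\pi}\int_\gamma S(p,q)\,u(q^\star)\,\rd x(q).
\end{equation}
Here $\psi$ is a row of the model, $S$ is the Szeg\H o kernel and $\gamma$ is a weighted contour.

The contour meets its image $\gamma^\star$ only at the turning points, so no principal values occur. Away from these points the kernel is exponentially small. At a turning point of either type, in a suitable coordinate, $\gamma$ consists of the three rays $t^3>0$ and the singular part of the kernel is
\[
-\frac1{2\pi}\,\frac{\e^{-N(s^3+t^3)/2}}{s+t}.
\]
This operator does not become small as $N\to\infty$, but it is a contraction. Sorting powers of $t$ modulo $3$ reduces that claim to the value of one beta integral. The same sorting shows that the rest of the operator is $O(1/N)$.

The result is Thm.~\ref{strong}. Its statement contains a condition on the theta function in the denominator of the leading term. That condition is not written in \cite{BM}, but the assertion is false if it is simply dropped (Remark~\ref{rem}). No result of \cite{BM} is used in the proof.

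\subsection{Earlier work}

The setting, the currents obeying Kirchhoff's law and the lenses around a tree come from \cite{BM}. The solution of model problems by the Szeg\H o kernel is due to Korotkin \cite{Kor}. Deriving strong asymptotics from a scalar integral equation goes back to Nuttall \cite{Nut}, for a fixed weight on a segment. Piorkowski \cite{Pio} showed that local parametrices can be avoided when an a priori $L^p$ bound on the exact solution is known, and applied this to positive weights on $[-1,1]$. No such bound is assumed here, where even the existence of $p_n$ has to be proved.

Equations of the shape (\ref{main}) belong to the theory of spectral networks \cite{GMN}. The closest construction is that of Hao and Neitzke \cite{HN}, who use the Szeg\H o kernel of a double cover as an integral operator on the network; see also \cite{BR}. Hollands and Murugesan \cite[Sec.~3.3]{HM} analyse the corresponding local model at a branch point, including a counterpart of Lemma~\ref{vertex}. Stieltjes equations like those of Lemma~\ref{star} are satisfied by modified Bessel functions \cite{Boyd}, and occur in other local Riemann--Hilbert models \cite{WZ}. What we add is the norm in which the whole equation is a contraction, and the resulting proof of the theorem.

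\section{Notation and main tools}

Let $\cL$ be the compact Riemann surface of $\prod_{j=1}^{2g+2}(x-\alpha_j)^{1/2}$, where the $\alpha_j$ are distinct and $g\ge0$. We write $p\mapsto p^\star$ for the exchange of sheets and $\infty_\pm$ for the points over $x=\infty$. Removing these two points and the branch points leaves $\dot\cL$. The distance in a fixed smooth metric on $\cL$ is $d(p,q)$.

The subscripts $+$ and $-$ denote left and right boundary values, and $\sigma_3=\mathrm{diag}(1,-1)$. Positive constants $C,c$, and those implicit in $\asymp$, do not depend on $N$; constants $C_N$ may.

Fix a symplectic basis of cycles $a_j,b_j$, with period matrix $\tau$. For $\epsilon,\delta,z\in\C^g$ put
\[
\Theta[\epsilon,\delta](z)=\sum_{k\in\mathbb Z^g}\exp\big(i\pi(k+\epsilon)\cdot\tau(k+\epsilon)+2i\pi(k+\epsilon)\cdot(z+\delta)\big).
\]
A point of $\cL$ in the argument stands for its Abel image, and lifts of $\infty_\pm$ to the universal cover are fixed once. We use two classical facts about this entire function and the prime form $E$ \cite[Ch.~I, II]{Fay}.
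\begin{itemize}
\item[(T1)] $E(p,q)$ is antisymmetric, and is a holomorphic differential of order $-\frac12$ in each variable on the universal cover. It vanishes only when $p=q$ in $\cL$, and then simply. In a local coordinate $\zeta$ we have $E\sim\zeta(q)-\zeta(p)$ on the diagonal.
\item[(T2)] When $p$ runs along $a_j$ or $b_j$, the function $\Theta[\epsilon,\delta](p-z)$ is multiplied by
\[
\e^{2i\pi\epsilon_j}\qquad\text{or}\qquad\e^{-2i\pi\delta_j}\,\e^{-i\pi\tau_{jj}-2i\pi(p-z)_j}
\]
respectively. Up to signs independent of $q$, the factors of $E(p,q)$ are those of $\Theta[0,0](p-q)$.
\end{itemize}
For $g=0$ read $\Theta=1$, and $E=\zeta(q)-\zeta(p)$ in a global coordinate.

We treat $E$ as a function, using the coordinate $x$ at points of $\dot\cL$ and $1/x$ at $\infty_\pm$. It then changes sign when $p$ circles a branch point on $\cL$, and is single-valued around $\infty_\pm$. By (T1), on any relatively compact part of the universal cover of $\cL$,
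\begin{equation}\label{Ebound}
\frac1{|E(p,q)|}\asymp\frac{w(p)w(q)}{d(p,q)},\qquad
\frac1{|E(p,\infty_\pm)|}\asymp\frac{w(p)}{d(p,\infty_\pm)}.
\end{equation}
Here $w$ is a fixed positive continuous function on $\dot\cL$, with $w\asymp|x-\alpha_j|^{-1/4}$ near $\alpha_j$ and $w\asymp|x|^{-1}$ near $\infty_\pm$.

\section{Part I: spinors and the Szeg\H o kernel}

\subsection{Admissible curves and currents}

The data are those of \cite[Sec.~4]{BM}.

\begin{definition}
Let $M$ be a polynomial with $M(\alpha_j)\ne0$ for all $j$. The curve $y^2=M^2(x)\prod_j(x-\alpha_j)$ is {\bf admissible} if the following hold.
\begin{enumerate}
\item All periods of $y\,\rd x$ are imaginary ({\bf Boutroux condition}). Hence $h(p)=\Re\int_{\alpha_1}^py\,\rd x$ is single-valued, and $h(p^\star)=-h(p)$.
\item The branch cuts can be chosen as bounded arcs $\Sigma_j$ between branch points in such a way that $h(x)$, the value of $h$ on the first sheet, is continuous in $\C$ and negative on both sides of every cut.
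\item On the first sheet, which contains $\infty_+$, we have $y=\frac12V'(x)-x^{-1}+O(x^{-2})$ with $V$ a polynomial.
\item $h$ does not vanish at the roots of $M$.
\end{enumerate}
\end{definition}

Continuity forces $h=0$ on the union $\cB$ of the cuts, so $\cB$ has no loops by the maximum principle. Three arcs of $\{h=0\}$ meet at each branch point, and an odd number of them are cuts. Thus $\cB$ is a forest whose vertices have valence one or three. We orient its edges arbitrarily.

Join the trees to each other and to $\infty$ by arcs, called {\bf gaps}, leaving a simply connected domain. On that domain let $G(x)=\int_{\alpha_1}^xy\,\rd x$, so that $\Re G=h$. We fix the constant term of $V$ by
\begin{equation}\label{Ginf}
G(x)=\tfrac12V(x)-\ln x+O(x^{-1}).
\end{equation}

The contour of orthogonality is a finite combination $\Gamma=\sum\varkappa_\ell\Gamma_\ell$ with complex coefficients. Each $\Gamma_\ell$ is a piecewise analytic curve in $\cB\cup\{h>0\}$ whose two ends are rays on which $\Re V\ge c|x|^{\deg V}$. The {\bf current} $\rho_j$ is the total coefficient of $\Sigma_j$ in $\Gamma$. As in \cite{BM}, we assume that every $\rho_j\neq0$. The part of $\Gamma$ outside $\cB$ forms the {\bf tails}.

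A curve $\Gamma_\ell$ can leave $\cB$ only at a univalent vertex, because $h\le0$ near all other points of $\cB$. This gives {\bf Kirchhoff's law}: the three currents leaving a trivalent vertex add up to zero, and at a univalent vertex the current of the edge passes into the tails.

\subsection{The line bundle}

\begin{definition}
A {\bf section} over an open subset of $\dot\cL$ is a function $u$, holomorphic off the cuts, whose values $u_1,u_2$ on the two sheets have continuous boundary values satisfying
\begin{equation}\label{sec}
u_{2,\pm}=\pm\rho_j\,u_{1,\mp}\qquad\text{on }\Sigma_j.
\end{equation}
\end{definition}

In other words, when $\Sigma_j$ is crossed from right to left, a section is multiplied by
\begin{equation}\label{rule}
\rho_j\quad(\text{first sheet to second}),\qquad-1/\rho_j\quad(\text{second sheet to first}).
\end{equation}
Reversing an edge changes the sign of $\rho_j$ and leaves the definition unchanged.

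Continuing the constant $1$ by the rule (\ref{rule}) gives a multivalued section $m$, locally constant off the cuts. A small loop on $\cL$ around a branch point crosses each incident edge once in each of the two ways. The valence is odd, so $m$ changes sign along this loop, just as $E$ does.

By (T2), the multipliers in $p$ of $m(p)\,\Theta[0,0](p-q)/E(p,q)$ are constants. We have just seen that they are trivial around the punctures, so they define a character $\chi$ of $\pi_1(\cL)$. Its values are monomials in the currents, up to sign. For a positive integer $N$ define $\epsilon,\delta\in\C^g$, with real parts in $[0,1)$, by
\begin{equation}\label{char}
\e^{2i\pi\epsilon_j}=\chi(a_j)^{-1}\e^{N\oint_{a_j}y\,\rd x},\qquad
\e^{-2i\pi\delta_j}=\chi(b_j)^{-1}\e^{N\oint_{b_j}y\,\rd x}.
\end{equation}
By the Boutroux condition their imaginary parts do not depend on $N$. Hence $\epsilon$ and $\delta$ stay bounded.

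\subsection{The kernel and the model problem}

Fix $r\in\mathbb Z$, let $n=N+r$, and put
\begin{gather*}
\Theta_N(z)=\Theta[\epsilon,\delta]\big(z+r(\infty_--\infty_+)\big),\qquad\vartheta_N=\Theta_N(0),\\
e_N(p)=m(p)\,\e^{-N\int_{\alpha_1}^py\,\rd x}\left(\frac{E(p,\infty_-)}{E(p,\infty_+)}\right)^{r}.
\end{gather*}
The numbers $\vartheta_N$ are bounded. When $\vartheta_N\ne0$ we define
\begin{equation}\label{Sdef}
S(p,q)=\frac{e_N(p)}{e_N(q)}\,\frac{\Theta_N(p-q)}{\vartheta_N\,E(p,q)},\qquad
\psi^\pm(p)=c^\pm e_N(p)\,\frac{\Theta_N(p-\infty_\pm)}{\vartheta_N\,E(p,\infty_\pm)}.
\end{equation}
As $p\to\infty_\pm$, the last fraction has a nonzero limit independent of $N$. By (\ref{Ginf}) we can therefore choose the constants $c^\pm$, with moduli independent of $N$, so that
\begin{equation}\label{norm}
\psi^\pm=\big(x^n\e^{-NV/2}\big)^{\pm1}\big(1+O(x^{-1})\big)\qquad\text{at }\infty_\pm .
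\end{equation}

\begin{lemma}\label{kernel}
Let $A(p)=\e^{-Nh(p)}(1+|x|)^{\pm r}$, with the upper sign on the first sheet.
\begin{enumerate}
\item $\psi^\pm$ and $S(\cdot,q)$ are single-valued sections. The product of $S(p,\cdot)$ with a section is single-valued and has no jumps on the cuts. The only singularity in $\dot\cL$ is the pole $S(p,q)=(x(q)-x(p))^{-1}+O(1)$ at $p=q$.
\item For $p,q\in\dot\cL$,
\begin{equation}\label{Sbound}
|S(p,q)|\le\frac C{|\vartheta_N|}\,\frac{A(p)}{A(q)}\,\frac{w(p)w(q)}{d(p,q)},\qquad
|\psi^\pm(p)|\le\frac C{|\vartheta_N|}\,\frac{A(p)w(p)}{d(p,\infty_\pm)}.
\end{equation}
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} By (T2), the multipliers of the $r$-th power in $e_N$ cancel those caused by the shift $r(\infty_--\infty_+)$. The remaining multipliers in $p$ cancel by (\ref{char}). Those in $q$ are their reciprocals. The pole is given by (T1).

Since everything is single-valued, we may estimate on a fixed fundamental domain, where $m$ takes finitely many values. There $|e_N|\asymp A$, and $\Theta_N$ is bounded because $\epsilon,\delta$ are. Now (\ref{Sbound}) follows from (\ref{Ebound}).\QED

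The leading term of the asymptotics is the matrix
\begin{equation}\label{Psi}
\Psi=\begin{pmatrix}\psi^+_1&\psi^+_2\\ \psi^-_1&\psi^-_2\end{pmatrix}\e^{NG\sigma_3}.
\end{equation}

\begin{lemma}\label{model}
$\Psi$ has determinant $1$. It is the unique matrix, holomorphic off the cuts and gaps, that is $O(|x-\alpha_j|^{-1/4})$ at the branch points, equals $({\bf1}+O(x^{-1}))x^{r\sigma_3}$ at infinity, and satisfies
\begin{align*}
\Psi_+&=\Psi_-\begin{pmatrix}0&\rho_j\e^{-N(G_++G_-)}\\-\rho_j^{-1}\e^{N(G_++G_-)}&0\end{pmatrix}&&\text{on }\Sigma_j,\\
\Psi_+&=\Psi_-\,\e^{N(G_+-G_-)\sigma_3}&&\text{on the gaps.}
\end{align*}
\end{lemma}

\noindent{\bf Proof.} The jumps restate (\ref{sec}), and the growth conditions follow from (\ref{norm}) and (\ref{Sbound}). The determinant of a solution, and the ratio of two solutions, have no jumps and are $O(|x-\alpha_j|^{-1/2})$ at the branch points. Liouville's theorem finishes the proof.\QED

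This is the model problem of \cite{BM}. Writing $E$ in terms of an odd theta function puts the entries of (\ref{Psi}) in the form of the theta quotients given there.

\section{Part II: asymptotics of the orthogonal polynomials}

\subsection{The polynomials and the theorem}

For a polynomial $f$ write
\[
\langle f\rangle=\int_\Gamma f\,\e^{-NV}\rd x,\qquad
\cC[f](x)=\frac1{2i\pi}\int_\Gamma\frac{f(z)\,\e^{-NV(z)}}{z-x}\,\rd z .
\]
We seek a monic polynomial $p_n$ of degree $n$, and a polynomial $\hat p_{n-1}$ of degree less than $n$, with
\begin{equation}\label{orth}
\langle x^kp_n\rangle=0,\qquad\langle x^k\hat p_{n-1}\rangle=-2i\pi\,\delta_{k,n-1}\qquad(0\le k<n).
\end{equation}
Thus $\hat p_{n-1}=-2i\pi\,p_{n-1}/\langle p_{n-1}^2\rangle$ whenever the right side is defined. Set
\[
\Phi=\begin{pmatrix}p_n&\cC[p_n]\\ \hat p_{n-1}&\cC[\hat p_{n-1}]\end{pmatrix}\e^{-\frac N2V\sigma_3},\qquad
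\eta_N=\frac1{N|\vartheta_N|^2}.
\]

\begin{theorem}[Strong asymptotics]\label{strong}
Fix an admissible curve, a contour $\Gamma$ with nonzero currents, an integer $r$, and a compact set $\mathfrak K\subset\C$ containing no branch point. There is a constant $C$ such that, whenever $N|\vartheta_N|\ge C$, the conditions (\ref{orth}) with $n=N+r$ have a unique solution and the following hold uniformly on $\mathfrak K$.
\begin{itemize}
\item If $\mathfrak K$ does not meet $\cB$, then
\begin{equation}\label{off}
\Phi=\big(\Psi+O(\eta_N)\big)\,\e^{-NG\sigma_3}.
\end{equation}
On tails and gaps this holds for both boundary values.
\item If $\mathfrak K\subset\Sigma_j$, then
\begin{equation}\label{on}
\Phi_\pm=\big(\Psi_\pm+O(\eta_N)\big)\begin{pmatrix}\e^{-NG}&0\\ \pm\rho_j^{-1}\e^{NG}&\e^{NG}\end{pmatrix}_{\!\pm}.
\end{equation}
The same formula holds near $\mathfrak K$ on the corresponding side of $\Sigma_j$.
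\end{itemize}
If $|\vartheta_N|\ge c$, then $\Psi+O(\eta_N)$ can be replaced by $({\bf1}+O(N^{-1}))\Psi$.
\end{theorem}

\begin{remark}\label{rem}\rm
This is \cite[Thm.~4.1]{BM} with an explicit error and with two points made precise.

First, the constant term of $V$ and the factor in the second row of $\Phi$ are chosen so that the two sides agree at infinity. Other choices multiply $\Phi$ on the left by a constant diagonal matrix.

Second, $\vartheta_N$ is the denominator of $\Psi$, and the $O(1/N)$ matching in \cite{BM} tacitly requires $\Psi$ to be bounded in $N$. Our condition is weaker than $|\vartheta_N|\ge c$, and for $g=0$ it only says that $N$ is large. Some condition is necessary. Take $y^2=\frac14x^2((x^2-3)^2-4)$, the usual two-cut curve for $V'=x^3-3x$. Let $\Gamma_1$ run along the axes from $i\infty$ to $0$ to $+\infty$, let $\Gamma_2$ be its image under $x\mapsto-x$, and let $\varkappa_1=\varkappa_2=1$. Both currents are nonzero, but all even moments vanish. Every Hankel matrix of odd order is then singular, so (\ref{orth}) does not determine $p_n$ for any odd $n$. Restrictions on the admitted degrees are familiar for complex weights; see for example \cite{BBDY}.
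\end{remark}

By compactness it is enough to prove the theorem near one point $x_0$ that is not a branch point. We fix such a point from now on.

\subsection{The contour on the curve}\label{contour}

At a branch point $\alpha$, define a local coordinate $t$ on $\cL$ by
\[
2\int_\alpha^py\,\rd x=-t^3 .
\]
Then $t(p^\star)=-t(p)$, $|x-\alpha|\asymp|t|^2$ and $h=-\frac12\Re t^3$. The three {\bf rays} $t^3>0$ project into the three sectors cut out by $\{h=0\}$, one into each. A ray lies on the first sheet if $h(x)<0$ in its sector, and on the second sheet otherwise.

\paragraph{Lips.} On each side of each edge $\Sigma_j$ draw a piecewise analytic arc, the {\bf lip}, which joins the endpoints of $\Sigma_j$ and begins and ends along rays. At a trivalent vertex, two neighbouring lips share a segment of a ray. We take the lips close to the edges. The half-lenses $\Lambda_j^\pm$ between $\Sigma_j$ and its lips are then disjoint, $h(x)<0$ in them and on the lips, and their closures miss $x_0$ unless $x_0\in\cB$.

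\paragraph{Tails.} Deform the tails near the univalent vertices, within $\{h(x)>0\}$, so that they leave along the rays. By Cauchy's theorem this changes neither $\langle\cdot\rangle$ nor the values of $\cC$ near $x_0$. If $x_0$ lies on a tail, also make a small detour around it within $\{h(x)>0\}$. We undo the detour at the end.

\medskip
Let $\gamma$ be the following weighted contour on $\cL$:
\begin{itemize}
\item both lips of each $\Sigma_j$, on the first sheet, oriented like $\Sigma_j$, with weight $1/\rho_j$;
\item the tails, on the second sheet, with their weights in $\Gamma$.
\end{itemize}
Weights add where arcs overlap. The total weight is denoted by $\kappa$ and is understood in $\int_\gamma$. We exclude the branch points from $\gamma$, so that
\begin{equation}\label{sign}
h<0\ \text{ on }\gamma,\qquad h>0\ \text{ on }\gamma^\star .
\end{equation}
Choose $t_0$ so small that the discs $|t|\le3t_0$ are disjoint, contain no point over $x_0$, and meet $\gamma$ only in the three rays.

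In each punctured disc, $\fs=m\,t^{-1/2}$ is a single-valued section with $|\fs|\asymp w$. The next lemma shows that the two types of vertex behave identically.

\begin{lemma}\label{vertex}
On each ray, oriented outwards, $\kappa\,\fs(p^\star)=-i\,\fs(p)$.
\end{lemma}

\noindent{\bf Proof.} Orient the incident edges outwards; this does not change $\gamma$. Pass from $p$ to $p^\star$ by a positive half-turn in $t$. Then $t^{-1/2}$ is multiplied by $-i$. The projection crosses every incident edge once from right to left, so (\ref{rule}) gives the factor acquired by $m$. We must check that this factor is $1/\kappa$.

Consider a univalent vertex with current $\rho$. A lip is on the first sheet and has $\kappa=1/\rho$, and the factor is $\rho$. The tail is on the second sheet and has $\kappa=-\rho$, and the factor is $-1/\rho$.

Consider a trivalent vertex, and let $\rho_1,\rho_2,\rho_3$ be the currents in the order in which they are crossed. The factor is $-\rho_1\rho_3/\rho_2$. By Kirchhoff's law, $\kappa=1/\rho_1+1/\rho_3=-\rho_2/(\rho_1\rho_3)$.\QED

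\subsection{The operator at a branch point}

Let $Y=\{t:0<t^3<8t_0^3\}$ be the {\bf star} of three segments, oriented outwards. Let $D=\{|t|<t_0\}$ and $\beta(t)=\e^{-Nt^3/2}$. Every function on $Y$ can be written uniquely as
\[
\mu(t)=\sum_{k=0}^2t^k\mu_k(t^3),\qquad t^k\mu_k(t^3)=\frac13\sum_{\omega^3=1}\omega^{-k}\mu(\omega t).
\]
We use the norm
\[
\|\mu\|_Y=\max_k\ \sup_{0<v<8t_0^3}(Nv)^{1/4}|\mu_k(v)| .
\]
If it is finite, then $\mu=O(|t|^{-3/4})$ for fixed $N$, so $\mu$ is integrable.

\begin{lemma}\label{star}
\begin{enumerate}
\item The operator
\[
T\mu(t)=-\frac1{2\pi}\int_Y\frac{\beta(t)\beta(s)}{s+t}\,\mu(s)\,\rd s
\]
has norm at most $1/\sqrt2$.
\item If $f$ is bounded on $Y\cup D$ and holomorphic in $D$, then
\[
\|\beta f\|_Y\le C\sup|f|,\qquad\Big|\int_Y\beta f\mu\,\rd s\Big|\le\frac CN\,\sup|f|\;\|\mu\|_Y .
\]
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} For $0\le l\le4$, the integrals of $s^l\varphi(s^3)$ over the three segments cancel unless $l=2$. Hence
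\begin{equation}\label{pair}
\int_Yf\mu\,\rd s=\sum_{k=0}^2\int_0^{8t_0^3}f_{2-k}(v)\,\mu_k(v)\,\rd v .
\end{equation}
Apply this with $\dfrac1{s+t}=\dfrac{s^2-st+t^2}{s^3+t^3}$. The three components decouple:
\[
(T\mu)_k(v)=\frac{(-1)^{k+1}}{2\pi}\int_0^{8t_0^3}\frac{\e^{-N(v+v')/2}}{v+v'}\,\mu_k(v')\,\rd v' .
\]
Bound the exponential by $1$. The first assertion then follows from
\[
\frac1{2\pi}\int_0^\infty\frac{(v')^{-1/4}}{v+v'}\,\rd v'=\frac{v^{-1/4}}{2\sin(\pi/4)}=\frac{v^{-1/4}}{\sqrt2}.
\]

For the second assertion, $t^kf_k(t^3)$ is bounded by $\sup|f|$ and vanishes to order $k$ at $0$. So $|f_k|\le t_0^{-k}\sup|f|$, by the Schwarz lemma in $D$ and directly outside $D$. Since $\xi^{1/4}\e^{-\xi/2}$ is bounded for $\xi>0$, we get the bound on $\|\beta f\|_Y$. The last bound follows from (\ref{pair}) and $\int_0^\infty\e^{-Nv/2}(Nv)^{-1/4}\rd v=C/N$.\QED

\subsection{Solution of the integral equation}

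Let $\gamma'$ be the part of $\gamma$ outside the stars. We say that $u^\star(p)=u(p^\star)$ is the reflection of $u$.

\begin{proposition}\label{solve}
Let $\psi$ be $\psi^+$ or $\psi^-$, and let $N|\vartheta_N|$ be large enough. Then (\ref{main}) has a solution $u$, which is a section over $\dot\cL\setminus\gamma$. Its reflection $u^\star$ is bounded on $\gamma'$, and $u^\star/\fs^\star$ is integrable on the stars. Over a fixed neighbourhood of $x_0$,
\begin{equation}\label{err}
|u-\psi|\le C\eta_N\,\e^{-Nh}.
\end{equation}
\end{proposition}

\noindent{\bf Proof.} Put $\fs=\fs^\star=1$ and $\beta=\e^{Nh}(1+|x|)^{|r|}$ on $\gamma'$. The unknown is $\mu=u^\star/\fs^\star$ on $\gamma$. It is sought in the Banach space of measurable functions with norm
\[
\|\mu\|=\max\Big(\sup_{\gamma'}|\mu|,\ \max_Y\|\mu\|_Y\Big).
\]
Write $t,s$ for the local coordinates of $p,q$. By Lemma~\ref{vertex}, the integral term of (\ref{main}) equals $\int K(p,q)\mu(q)\,\rd\lambda(q)$, where
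\[
K=S(p,q)\,\fs(q)\frac{\rd x}{\rd s},\quad\rd\lambda=-\frac{\rd s}{2\pi}\quad\text{on the stars};\qquad
K=S,\quad\rd\lambda=\frac{\kappa\,\rd x}{2i\pi}\quad\text{on }\gamma'.
\]
The first formula also defines $K$ for $q$ in the discs. The equation to be solved is
\begin{equation}\label{fix}
\mu(p)=\frac{\psi(p^\star)}{\fs(p^\star)}+\int\frac{K(p^\star,q)}{\fs(p^\star)}\,\mu(q)\,\rd\lambda(q),\qquad p\in\gamma .
\end{equation}

Call a function {\bf regular} if it is bounded on the union of $\gamma$ and the discs $D$, and holomorphic in each $D$. On $\gamma'$ we have $h\le-c(1+|x|)$, by (\ref{sign}) and (\ref{Ginf}). So the supremum and the integral of $\beta$ on $\gamma'$ are exponentially small. Together with Lemma~\ref{star} this gives, for regular $f$,
\begin{equation}\label{two}
\|\beta f\|\le C\sup|f|,\qquad\Big|\int\beta f\mu\,\rd\lambda\Big|\le\frac CN\,\sup|f|\;\|\mu\| .
\end{equation}

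We claim that
\begin{equation}\label{split}
\frac{K(p^\star,q)}{\fs(p^\star)}=\beta(p)\beta(q)\left(\frac{\iota}{s+t}+F(p,q)\right),\qquad|F|\le\frac C{|\vartheta_N|},
\end{equation}
with $F$ regular in each variable. Here $\iota=1$ if $p$ and $q$ belong to the same set $Y\cup D$, and otherwise that term is absent.

To see this, let $H$ be the left side divided by $\beta(p)\beta(q)$. In the discs we have $|\beta|=\e^{Nh}$, $|\fs|\asymp w$ and $w^2|\rd x/\rd s|\asymp1$. Lemma~\ref{kernel} therefore shows that $H$ has no jumps and that $|H|\le C/(|\vartheta_N|\,d(p^\star,q))$. In particular its singularities at the centres of the discs are removable.
\begin{itemize}
\item If $p,q$ are not in the same $Y\cup D$, then $d(p^\star,q)\ge c$ by (\ref{sign}), and we take $F=H$.
\item Otherwise $(s+t)H$ is holomorphic and bounded by $C/|\vartheta_N|$ for $|s|,|t|<3t_0$. It equals $1$ on $s=-t$, by the form of the pole of $S$. The maximum principle in $s$ bounds $F=((s+t)H-1)/(s+t)$ for $|s|,|t|\le2t_0$.
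\end{itemize}
This proves (\ref{split}). In the same way $\psi^\star/\fs^\star=\beta f$, with $f$ regular and $|f|\le C/|\vartheta_N|$.

The first term of (\ref{split}) acts as $T$ on each star. To bound the second term, apply the second estimate of (\ref{two}) in $q$ and then the first in $p$. The operator in (\ref{fix}) thus has norm at most
\[
\frac1{\sqrt2}+\frac C{N|\vartheta_N|},
\]
which is less than $\frac34$ when $N|\vartheta_N|$ is large. The Neumann series gives a solution with $\|\mu\|\le C/|\vartheta_N|$.

Define $u=\psi+\int K\mu\,\rd\lambda$. This is a section off $\gamma$. By (\ref{fix}) we have $u^\star=\fs^\star\mu$ on $\gamma$, so $u$ solves (\ref{main}). Finally, let $p$ lie over a small neighbourhood of $x_0$. It is then away from $\gamma$ and the discs, so $K(p,\cdot)=\e^{-Nh(p)}\beta f$ with $f$ regular and $|f|\le C/|\vartheta_N|$. The second estimate of (\ref{two}) gives (\ref{err}).\QED

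\subsection{Proof of the theorem}

Let $u$ be as in Prop.~\ref{solve}. It remains to recognize a row of $\Phi$ in it. Until the last paragraph $N$ is fixed. Define
\begin{equation}\label{lens}
\phi=u_1\pm\rho_j^{-1}u_2\ \text{ in }\Lambda_j^\pm,\qquad\phi=u_1\ \text{ elsewhere},\qquad P=\phi\,\e^{NV/2}.
\end{equation}

\paragraph{Jumps.} By (\ref{sign}), $u^\star$ is holomorphic near $\gamma$. The Plemelj formula applied to (\ref{main}) gives $u_+-u_-=\kappa u^\star$ on $\gamma$. On the lips this cancels the jump introduced in (\ref{lens}). On the tails it reads $u_{2,+}-u_{2,-}=\kappa\phi$. On $\Sigma_j$, (\ref{sec}) gives
\[
\phi_+=u_{1,+}+u_{1,-}=\phi_-,\qquad u_{2,+}-u_{2,-}=\rho_j\phi .
\]
So $P$ has no jumps, and $u_2\e^{-NV/2}$ has the jump of a Cauchy integral of $P\e^{-NV}$ over $\Gamma$.

\paragraph{Isolated points.} At corners and crossings of $\gamma$ the growth is at most logarithmic, so these singularities of $P$ are removable. Near a branch point, (\ref{Sbound}) gives
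\[
|t|^{1/2}|u|\le C_N\Big(1+\int_Y\frac{|\mu(s)|\,|\rd s|}{|s-t|}\Big).
\]
Since $\mu$ is integrable, the right side lies in $L^{3/2}$ for area measure in $t$. The mean value inequality on discs of radius $|t|/2$ then gives $P=O(|t|^{-11/6})=O(|x-\alpha|^{-11/12})$. Hence $P$ is entire.

\paragraph{Infinity.} Write $z=x(q)$. By (\ref{Sbound}) and (\ref{Ginf}), for large $x$ on the first (upper signs) or second sheet,
\begin{equation}\label{inf}
|u-\psi|\le|x|^{\pm n-1}\,\big|\e^{\mp NV/2}\big|\int\frac{\rd\nu(q)}{d(p,q)},
\end{equation}
where $\nu$ is a positive measure on $\gamma$ with finite moments of all orders. Near $\infty_+$ the integral is bounded, since $\gamma$ stays away from that point. So $P=\psi_1\e^{NV/2}+O(x^{n-1})$. Thus $P$ is a monic polynomial of degree $n$ if $\psi=\psi^+$, and a polynomial of degree less than $n$ if $\psi=\psi^-$.

The function $R=u_2\e^{-NV/2}-\cC[P]$ has no jumps, and it is entire by the argument of the previous paragraph. Since $1/d(p,q)\le C(1+|x|)(1+|z|)/|z-x|$, the bound (\ref{inf}) gives
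\begin{equation}\label{inf2}
\big|(u_2-\psi_2)\,\e^{-NV/2}\big|\le C_N|x|^{-n}\int\frac{(1+|z|)\,\rd\nu}{|z-x|}.
\end{equation}
For any finite measure $\nu'$, the average of $\int\rd\nu'/|z-x|$ over a unit disc tends to $0$ as the disc moves to infinity, by dominated convergence. Also $\psi_2\e^{-NV/2}=O(x^{-n})$. The mean value property now shows that $R\to0$, so $R\equiv0$.

Let $x\to\infty$ along a ray that is not parallel to a tail. Expanding $\cC[P]$ and using (\ref{inf2}), we obtain
\[
-\frac1{2i\pi}\sum_{k<n}\frac{\langle z^kP\rangle}{x^{k+1}}=\psi_2\,\e^{-NV/2}+O(x^{-n-1}).
\]
The right side is $O(x^{-n-1})$ for $\psi^+$, and $x^{-n}+O(x^{-n-1})$ for $\psi^-$. These are exactly the conditions (\ref{orth}). We have constructed $p_n$ and $\hat p_{n-1}$, and in each case $(\phi,u_2)$ is the corresponding row of $\Phi$.

\paragraph{Uniqueness.} Suppose that some $f\ne0$ of degree less than $n$ satisfies $\langle x^kf\rangle=0$ for all $k<n$, and choose one of maximal degree. Then $\langle x^nf\rangle=\langle p_nf\rangle=0$, so $xf$ satisfies the same relations. Maximality forces $\deg f=n-1$. But then $\langle f\hat p_{n-1}\rangle\ne0$ by (\ref{orth}), which contradicts the relations for $f$. So (\ref{orth}) has only one solution.

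\paragraph{The estimates.} Let $U$ be the matrix whose rows are the two pairs $(u_1,u_2)$. By (\ref{err}), $U=(\Psi+O(\eta_N))\,\e^{-NG\sigma_3}$ near $x_0$. By (\ref{lens}),
\[
\Phi=U\ \text{ outside the lenses},\qquad\Phi=U\begin{pmatrix}1&0\\ \pm\rho_j^{-1}&1\end{pmatrix}\ \text{ in }\Lambda_j^\pm .
\]
These are (\ref{off}) and (\ref{on}).

Suppose that a detour was made in Sec.~\ref{contour}, so that $h(x_0)>0$. Undoing it adds to the second column of $\Phi$ a piecewise constant multiple of the first. This changes $\Phi\,\e^{NG\sigma_3}$ near $x_0$ by $O(\e^{-cN}/|\vartheta_N|)$, which is absorbed in $O(\eta_N)$.

Finally, if $|\vartheta_N|\ge c$, then $\Psi$ is bounded on $\mathfrak K$ by (\ref{Sbound}). So is $\Psi^{-1}$, because $\det\Psi=1$. This gives the last assertion of Thm.~\ref{strong}.\QED

\section{Conclusion}

We close with some comments on the proof.
\begin{itemize}
\item Each hypothesis has one main use. The Boutroux condition keeps the characteristics bounded. Admissibility separates $\gamma$ from $\gamma^\star$. Kirchhoff's law makes all vertices alike, and it is the only place where the shape of the forest is felt.
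\item The Neumann series for (\ref{fix}) is a convergent expansion of the polynomials in iterated integrals of the Szeg\H o kernel.
\item The rate $1/N$ comes from the cancellation (\ref{pair}). A single segment of a star would contribute $N^{-1/3}$.
\end{itemize}

\subsection{Outlook}

Like \cite[Thm.~4.1]{BM}, our theorem says nothing at the branch points themselves. The parametrices of \cite{BM} do describe the Airy behaviour there. In the present approach that information is contained in the resolvent of $T$, which we never had to compute. It would be interesting to know which other local problems can be bypassed by a similar estimate.

\end{document}
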